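# A short proof of the Pach–Tóth conjecture on convex bodies in convex position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobbins, Holmsen and Hubard proved that a large family of planar convex bodies has a large subfamily in convex position, provided that any two members have boundedly many common tangents and any five are in convex position. We give a one-page proof, including the sharp versions for two and four tangents. It uses Ramsey's theorem once and needs no general position assumption. The same idea proves their conjecture that the cups–caps theorem holds for pairwise crossing paths with no bound on the number of crossings.

## 1. Introduction

A *body* is a nonempty compact convex set in the plane. A family of bodies is in *convex position* if no member lies in the convex hull of the union of the others. A *common supporting tangent* of two bodies is a directed line that supports both and has both on its left. Put

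$$m_1=3,\qquad m_2=4,\qquad m_k=5\quad(k\ge 3).$$

By Ramsey's theorem [9], for all $n$ and $q$ there is a least integer $\operatorname{Ram}(n,q)$ with the following property. If the triples of a set of at least this size are coloured with $q$ colours, then some $n$-element subset has all its triples of one colour.

**Theorem 1** (Dobbins–Holmsen–Hubard [3, Theorem 1.1]). *Let $k\ge1$ and $n\ge5$. Consider a family of at least $\operatorname{Ram}(n,64^k)$ bodies in which any two have at most $2k$ common supporting tangents and any $m_k$ are in convex position. Then some $n$ of the bodies are in convex position.*

Assuming $n\ge5$ loses nothing, since convex position passes to subfamilies.

**Previous work.** Erdős and Szekeres [4] treated points, and Bisztriczky and Fejes Tóth [1] treated disjoint bodies. Pach and Tóth [8] treated non-crossing bodies, the case $k=1$, and conjectured an extension to boundedly many crossings. For non-crossing bodies, exponential bounds are known: $4^n$ by Dobbins, Holmsen and Hubard [2], and $2^{n+O(\sqrt{n\log n})}$ by Holmsen, Mojarrad, Pach and Tardos [6].

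For general $k$, the only proof I know of is that of [3]. It perturbs the support functions into general position and uses Ramsey's theorem to find a *regular system*, in which all triples have the same crossing pattern. It then classifies all regular systems and reads off their envelopes. This occupies Sections 3–6 of that 33-page paper and involves balanced words, tableaux, a topological sweep and a case analysis of signatures.

**What is new.** We show that the classification and the perturbation are both unnecessary. From [3] we keep the passage to support functions and the plan of applying Ramsey's theorem to triples, but we use none of its results. Our colouring records only which crossings of two functions the third passes under. It ignores the order in which the crossings of different pairs occur.

The key observation is that a pair $a<b$ splits the other indices into three ranges: left, middle and right. Every index belongs to a pair for which a prescribed range is empty, so it is enough to control two of the three ranges.

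Section 2 contains the whole proof of Theorem 1. Section 3 recovers the two main theorems of [3] on systems of paths. One of them is strengthened to a statement conjectured in [3, §7.4], which to my knowledge is new. As in [3], all our bounds are Ramsey numbers for triples.

## 2. Proof of Theorem 1

Let $S$ be a finite set of continuous real functions on the circle, any two of which agree at only finitely many points. Away from these points $S$ has a unique largest member, its *leader*, and the leader is locally constant. Call $S$ *upper convex* if every member is the leader somewhere. By continuity, this is the same as saying that each member strictly exceeds all the others at some point.

A *crossing* of $f$ and $g$ is a point $t$ at which $f-g$ changes sign. A third function $h$ *passes under* this crossing if $h<\max(f,g)$ on a punctured neighbourhood of $t$. A crossing of $f,g\in S$ is a *corner* of $S$ if all other members of $S$ pass under it. Thus the corners are exactly the changes of leader: $f$ leads on one side of $t$ and $g$ on the other.

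**Proposition 2.** *Let $k\ge1$, $n\ge5$ and $N\ge\operatorname{Ram}(n,64^k)$. Let $f_1,\dots,f_N$ be continuous functions on the circle, any two of which agree at finitely many points and have at most $2k$ crossings. If any $m_k$ of them are upper convex, then some $n$ of them are upper convex.*

*Proof.* Number the crossings of each pair $1,2,\dots$ in any way. Colour each triple $a<b<c$ by the following three subsets of $\{1,\dots,2k\}$:

$$
\begin{aligned}
L&=\{r: f_b,f_c \text{ have an $r$th crossing and } f_a \text{ passes under it}\},\\
M&=\{r: f_a,f_c \text{ have an $r$th crossing and } f_b \text{ passes under it}\},\\
R&=\{r: f_a,f_b \text{ have an $r$th crossing and } f_c \text{ passes under it}\}.
\end{aligned}
$$

There are at most $(2^{2k})^3=64^k$ colours. By Ramsey's theorem, after an order-preserving relabelling of a subfamily, all triples in $\{1,\dots,n\}$ have the same colour $(L,M,R)$.

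For $3\le p\le n$ put $S_p=\{f_1,\dots,f_p\}$, and let $1\le a<b\le p$. Every other index lies to the left of $a$, between $a$ and $b$, or to the right of $b$. Hence $f_a,f_b$ have an $r$th crossing that is a corner of $S_p$ if and only if

$$
(a=1\ \text{ or }\ r\in L),\qquad (b=a+1\ \text{ or }\ r\in M),\qquad\text{and}\qquad (b=p\ \text{ or }\ r\in R). \tag{$*$}
$$

(Since $p\ge3$, there is at least one other index, so $(*)$ does imply that the crossing exists.)

**Case 1: some $r$ lies in two of $L,M,R$.** By $(*)$, the $r$th crossing of each of the following pairs is a corner of $S_n$:

- $f_1,f_i$ for all $i>1$, if $r\in M\cap R$;
- $f_i,f_{i+1}$ for all $i<n$, if $r\in L\cap R$;
- $f_i,f_n$ for all $i<n$, if $r\in L\cap M$.

In each case every member of $S_n$ takes part in a corner, so $S_n$ is upper convex.

**Case 2: $L,M,R$ are pairwise disjoint.** We show that this is impossible. Let $m=m_k$. By $(*)$, a corner of $S_m$ must satisfy two of the equations $a=1$, $b=a+1$, $b=m$. So it is the $r$th crossing of the pair with indices

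$$\{1,2\}\ \text{ where } r\in R,\qquad \{1,m\}\ \text{ where } r\in M,\qquad\text{or}\qquad \{m-1,m\}\ \text{ where } r\in L .$$

In particular, $S_m$ has at most $|L|+|M|+|R|\le 2k$ corners.

Let $G$ be the graph on $\{1,\dots,m\}$ whose edges are these three pairs. As we go once round the circle, the index of the leader of $S_m$ traces a closed walk in $G$ with at most $2k$ steps. By hypothesis $S_m$ is upper convex, so this walk visits every vertex. But no such walk exists:

- If $k\ge3$, then $m=5$ and the vertex $3$ is isolated.
- If $k=2$, then $G$ is the path $2,1,4,3$, and the walk needs at least $6>2k$ steps.
- If $k=1$, then $G$ is a triangle, and the walk needs at least $3>2k$ steps. ∎

*Proof of Theorem 1.* The support function of a body $K$ is the continuous function $g_K(u)=\max_{x\in K}\langle x,u\rangle$ on the unit circle. The points where two support functions agree are the outer normals of the common supporting tangents, so each pair agrees at no more than $2k$ points.

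By the separation theorem, $K\subseteq\operatorname{conv}(K_1\cup\dots\cup K_s)$ if and only if $g_K\le\max_i g_{K_i}$ everywhere. Hence a finite subfamily is in convex position if and only if its support functions are upper convex. Apply Proposition 2. ∎

## 3. Systems of paths

Following [3], a *path* is the graph of a continuous function $[0,1]\to\mathbb R$. A *system* is a finite set of paths with distinct endpoints, such that any two meet finitely often and cross wherever they meet, and no three have a common point. It is *upper convex* if each path is strictly above all the others somewhere. *Lower convex* is defined symmetrically.

The next theorem was conjectured in [3, §7.4]. Theorem 1.4 of [3] is the case in which any two paths cross at most $k$ times, with a bound depending on $k$.

**Theorem 3.** *Let $n\ge3$. Every system of at least $\operatorname{Ram}(n,8)$ pairwise crossing paths contains an upper convex or lower convex subsystem of size $n$.*

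*Proof.* Number the paths, and choose one crossing point $P_{ab}$ for each pair $a<b$. Colour each triple $a<b<c$ by three bits, recording whether

1. path $a$ is above or below $P_{bc}$;
2. path $b$ is above or below $P_{ac}$;
3. path $c$ is above or below $P_{ab}$.

Pass to $n$ paths, relabelled $1,\dots,n$ in order, all of whose triples have the same colour. Two of the three bits agree. After a reflection if necessary, both say "below". Then all the other $n-2$ paths are below

- each $P_{1i}$, if these are bits 2 and 3;
- each $P_{i,i+1}$, if these are bits 1 and 3;
- each $P_{in}$, if these are bits 1 and 2.

In each case every path crosses another at a point above all the remaining paths. It is therefore the highest path just to one side of that point. ∎

A three-bit colouring of ordered triples in a similar spirit was used by Pach, Solymosi and Tóth [7] for topological graphs.

The one-sided theorem of [3] follows from Proposition 2.

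**Theorem 4** ([3, Theorem 1.5]). *Let $k\ge1$ and $n\ge5$. Consider a system of at least $\operatorname{Ram}(n,64^k)$ paths in which any two cross at most $2k$ times and any $m_k$ are upper convex. Then some $n$ of the paths are upper convex.*

*Proof.* Extend each function linearly over $[-1,0]$ and $[1,2]$ so that it vanishes at $-1$ and $2$. Identify these two points to form a circle. The order of the functions is constant on $(-1,0]$ and on $[1,2)$, so the same subfamilies are upper convex as before.

Each pair gains exactly one common point, and so has at most $2k+1$ crossings. The number of sign changes round a circle is even, so there are in fact at most $2k$. Apply Proposition 2. ∎

## 4. Sharpness

None of the numbers $m_k$ can be lowered. For $k=1$, collinear points show this. For $k=2$ it is due to Pach and Tóth [8], and for $k\ge3$ to Dobbins, Holmsen and Hubard [3, §7.1]. For completeness, here is an explicit variant of the latter construction that covers both cases.

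Let $N\ge5$. Take smooth functions $\beta_1,\dots,\beta_N$ on $\mathbb R/2\pi\mathbb Z$, supported on disjoint closed subintervals of $(0,\pi)$. On its interval, each $\beta_i$ rises strictly from $0$ to $N$ and then falls strictly to $0$. Fix $\varepsilon\in\{0,1\}$ and put

$$f_i(\theta)=C+\bigl(i-\beta_i(\theta)+\varepsilon\beta_i(-\theta)\bigr)\sin\theta .$$

A smooth function $f$ on the circle with $f+f''>0$ is the support function of a body [5, Lemma 2.2.3]. So for large $C$ the $f_i$ define $N$ bodies.

On $(0,\pi)$ we have $f_1<\dots<f_N$, except that the functions take turns to dip below all the others and return. On $(-\pi,0)$ the order is reversed, and dips occur only if $\varepsilon=1$. Counting the points $0$ and $\pi$, any two of the functions therefore agree at exactly $4+2\varepsilon$ points.

In any subfamily, the members that lead somewhere are the two with the largest indices and the $1+\varepsilon$ with the smallest indices. Thus any two of the bodies have $4+2\varepsilon$ common supporting tangents, any $3+\varepsilon$ are in convex position, and no $4+\varepsilon$ are.
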